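\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T_X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Optimal torsion estimates for critical normal}\\[0.2cm]
{\Large\sc sections of surfaces in $\R^{n+2}$}\\[0.8cm]
{\small\bf Abstract}\\[0.3cm]
\begin{minipage}{12cm}
{\small Fr\"ohlich and M\"uller bounded the torsion coefficients of critical normal sections in codimension $n\ge3$ under a smallness condition, and asked for a bound which needs neither this condition nor the total torsion. We show that such a bound holds for all stable sections and fails for general critical ones. For the latter we find the exact range of validity: the total torsion has to stay below $64\pi$ if $n=3$ and below $32\pi$ if $n\ge4$, while the curvature of the normal bundle is arbitrary. The bounds have the optimal order in the curvature.}
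\end{minipage}
\end{center}
{\small MSC 2020: 53A07, 35J60, 58E20}

\section{Introduction}

This paper deals with a priori estimates for orthonormal normal sections (ONS) $\cN$ of a conformal immersion $X\colon B\to\R^{n+2}$, $n\ge3$, of the closed unit disc. The sections are assumed to be critical for the \emph{total torsion}
\[
 \cT(\cN)=2\iint_B|\bT|^2\,dudv .
\]
Here $\bT$ collects the torsion coefficients, and $\bS$ will denote the curvature of the normal bundle; the notation is explained in section 2.

The main result of S.\,Fr\"ohlich and F.\,M\"uller \cite{FM1} is a bound $\|\bT\|_\infty\le c(n,\|\bS\|_\infty,\cT(\cN))$ under the condition
\begin{equation}\label{small}
 \frac{\sqrt{n-2}}2\Big(\frac{n-2}{4\pi}\,\cT(\cN)+\gamma(n)\|\bS\|_\infty\Big)<1,
\end{equation}
where $\gamma(n)=\min\{\frac14\sqrt{n(n-1)/2},\sqrt2\}$. This requires small curvature as well as $\cT(\cN)<8\pi(n-2)^{-3/2}$. They ask whether one can dispense with \eqref{small} and with the knowledge of $\cT(\cN)$. We answer this question by studying the estimate
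\begin{equation}\label{main}
 \|\bT\|_\infty\le K\min\big\{\|\bS\|_\infty,\|\bS\|_\infty^{1/2}\big\}.
\end{equation}
Set $\Lambda_3:=64\pi$ and $\Lambda_n:=32\pi$ for $n\ge4$.
\begin{itemize}
\item[-] Every stable ONS, in particular every minimizer of $\cT$, satisfies \eqref{main} with $K=K(n)$. No further hypothesis is needed.
\item[-] Every critical ONS with $\cT(\cN)\le\Lambda<\Lambda_n$ satisfies \eqref{main} with $K$ depending only on $\Lambda/\Lambda_n$.
\item[-] For $\Lambda=\Lambda_n$ there is no bound, however small the curvature is. Without a restriction on $\cT(\cN)$, the critical sections of one fixed surface can have arbitrarily large torsion.
\item[-] The right hand side of \eqref{main} has the optimal order for all values of $\|\bS\|_\infty$.
\end{itemize}
In fact we bound $|\bT|^2$ pointwise by the maximal function of $\bS$. This also gives $W^{1,p}$-estimates for all $p\in(1,\infty)$.

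Minimizing sections were constructed in \cite{FM2}, where a further a priori estimate can be found. To our knowledge, all earlier pointwise bounds for $n\ge3$ need a smallness assumption. In the language of gauge theory, critical sections are Coulomb gauges, and K.\,Uhlenbeck's theorem \cite{U} provides one such gauge with a $W^{1,p}$-estimate if the curvature is small. For large curvature, Y.\,Wang \cite{Wa} proved a Lorentz-type bound for minimizing $SU(2)$-gauges in dimension four; he also uses their stability. For $n=3$, F.\,Takahashi \cite{T} found multiple solutions of the system \eqref{system} below with a prescribed small right hand side. Counterexamples to the torsion estimate must in addition come from immersions.

Our method is to read the nonlinear system of \cite{FM1} as a symmetric linear one. Both stability and the inequality $\cT(\cN)<\Lambda_n$ make this linear system coercive, and coercivity takes over the role of smallness.

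The paper is arranged in the following way:
\begin{itemize}
\item Section 2 fixes the notation.
\item In section 3 we verify the coercivity in the two cases.
\item In section 4 we use it to control the mean oscillation of a potential of $\bT$.
\item Section 5 contains the upper bounds for the torsion coefficients.
\item In section 6 we construct the immersions which show their optimality.
\end{itemize}

\section{Basic settings}

\subsection{Skew-symmetric matrices}

We equip $so(n)$ with the product $\langle x,y\rangle=\sum_{\sigma<\vartheta}x_{\sigma\vartheta}y_{\sigma\vartheta}$. Then $\langle x,[y,z]\rangle$ is alternating. Let $E_{\sigma\vartheta}$ have the entry $1$ at $(\sigma,\vartheta)$, the entry $-1$ at $(\vartheta,\sigma)$, and zeros elsewhere. For distinct indices, $[E_{\sigma\omega},E_{\omega\vartheta}]=E_{\sigma\vartheta}$.

Each $x\in so(n)$ is conjugate to some $\sum_j\lambda_jE_{2j-1,2j}$ with $\sum\lambda_j^2=|x|^2$. The nonzero eigenvalues of the skew-symmetric map $[x,\cdot\,]$ are among the numbers $\pm i\lambda_j$ and $i(\pm\lambda_j\pm\lambda_k)$, $j\ne k$. Hence
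\begin{equation}\label{kappa}
 |[x,y]|\le\kappa|x||y|,\qquad \kappa:=1\ \text{ for }n=3,\qquad\kappa:=\sqrt2\ \text{ for }n\ge4 .
\end{equation}
Observe that $\Lambda_n=64\pi/\kappa^2$.

\subsection{Torsion, curvature, and critical sections}

Let $X\in C^4(B,\R^{n+2})$, $n\ge 3$, be a conformally parametrized immersion. We write $w=(u,v)=(u^1,u^2)$, and $\mathring B$ for the open unit disc. An ONS $\cN=\{N_1,\ldots,N_n\}$ consists of orthonormal normal fields of class $C^2(B)$. Its torsion coefficients and the curvature of the normal bundle form the skew-symmetric matrices
\[
 \bT_i=\big(N_{\sigma,u^i}\cdot N_\vartheta\big)_{\sigma,\vartheta},\qquad
 \bS=\bT_{1,v}-\bT_{2,u}+[\bT_1,\bT_2].
\]
We put $\bT=\bT_1du+\bT_2dv$ and $|\bT|^2=|\bT_1|^2+|\bT_2|^2$. Our $|\bS|$ is the length of the vector $\mathcal S$ in \cite{FM1}. Rotating $\cN$ by $\bR\colon B\to SO(n)$ gives an ONS $\bR\cN$ with
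\begin{equation}\label{gauge}
 \widetilde\bT_i=\bR_{u^i}\bR^{-1}+\bR\bT_i\bR^{-1},\qquad|\widetilde\bS|=|\bS| .
\end{equation}
By \cite[sections 3, 4]{FM1}, $\cN$ is critical if and only if $(\bT_1,\bT_2)$ is divergence free in $B$ and tangential on $\partial B$. In this case there is a potential $\bG\in C^2(B,so(n))$ with $(\bG_u,\bG_v)=(-\bT_2,\bT_1)$ and
\begin{equation}\label{system}
 \Delta\bG+[\bG_u,\bG_v]=\bS\quad\text{in }B,\qquad\bG=0\quad\text{on }\partial B .
\end{equation}
Thus $|\bT|=|\nabla\bG|$ and $\cT(\cN)=2\|\nabla\bG\|_2^2$.

\subsection{Mean oscillation and maximal function}

We extend $\bG$, $\bS$, and all functions of class $H^1_0$ by zero to $\R^2$, and we omit $dudv$ in integrals. For the open disc $D_r=D_r(w)$ we set
\[
 \osc(y;w,r):=\frac1r\min_c\|y-c\|_{L^2(D_r)},\qquad
 M\bS(w):=\sup_{r>0}\frac1{\pi r^2}\iint_{D_r}|\bS| .
\]
If $c$ is the mean value of $y$ over a subset $U'$ of $U$, then
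\begin{equation}\label{mean}
 \|y-c\|_{L^2(U)}\le\big(1+\sqrt{|U|/|U'|}\,\big)\min_{c'}\|y-c'\|_{L^2(U)} .
\end{equation}
The inequalities of Poincar\'e, Sobolev, and Calder\'on--Zygmund hold for maps into a Euclidean space with constants independent of its dimension.

\section{A coercivity condition}

\subsection{The number $\mu(\cN)$}

For compactly supported $a,b,c\in H^1(\R^2,so(n))$, at least one of which is Lipschitz continuous, let
\[
 V(a,b,c):=\frac12\iint\big\langle a,[b_u,c_v]+[c_u,b_v]\big\rangle .
\]
This form is symmetric in all three arguments. For smooth maps, this follows by partial integration from $[b_u,c_v]+[c_u,b_v]=[b,c_v]_u-[b,c_u]_v$, and the general case follows by mollification.

\begin{definition}
For a critical ONS $\cN$ with potential $\bG$ we set
\[
 \mu(\cN):=\sup\big\{V(\bG,a,a)\,:\ a\in C_0^\infty(\R^2,so(n)),\ \|\nabla a\|_{L^2(\R^2)}\le1\big\}.
\]
\end{definition}

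\noindent The coercivity condition is $\mu(\cN)<1$.

\subsection{The second variation}

A critical ONS $\cN$ is called \emph{stable} if $\frac{d^2}{d\varepsilon^2}\cT(e^{\varepsilon a}\cN)\ge0$ at $\varepsilon=0$ for all $a\in C^\infty(B,so(n))$.

\begin{proposition}
Every stable ONS satisfies
\begin{equation}\label{mustable}
 \mu(\cN)\le\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
For $\bR=e^{\varepsilon a}$, formula \eqref{gauge} gives
\[
 \bR^{-1}\widetilde\bT_i\bR=\bT_i+\varepsilon a_{u^i}-\tfrac12\varepsilon^2[a,a_{u^i}]+O(\varepsilon^3).
\]
Since the first variation vanishes, we get
\[
 \cT(e^{\varepsilon a}\cN)=\cT(\cN)+2\varepsilon^2\iint_B\Big\{|\nabla a|^2-\langle\bG_v,[a,a_u]\rangle+\langle\bG_u,[a,a_v]\rangle\Big\}+O(\varepsilon^3).
\]
We integrate by parts, using $\bG=0$ on $\partial B$. For $a\in C_0^\infty(\R^2,so(n))$ the integral becomes $\iint_B|\nabla a|^2-2V(\bG,a,a)$, and it is nonnegative by stability.
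\end{proof}

\subsection{An isoperimetric inequality}

\begin{proposition}
Every critical ONS satisfies
\begin{equation}\label{muenergy}
 \mu(\cN)\le\sqrt{\cT(\cN)/\Lambda_n}\,.
\end{equation}
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1.] By F.\,Almgren's theorem \cite{A}, a compactly supported integral $2$-cycle of mass $m$ in a Euclidean space of any dimension bounds an integral $3$-current of mass at most $m^{3/2}/(6\sqrt\pi)$.

A compactly supported Lipschitz map $a\colon\R^2\to so(n)$ defines such a cycle with $m\le\frac12\|\nabla a\|_2^2$. The number $V(a,a,a)$ is the integral of the $2$-form $\Theta_x(y,z)=\langle x,[y,z]\rangle$ over this cycle. The constant form $d\Theta(x,y,z)=3\langle x,[y,z]\rangle$ has comass at most $3\kappa$ by \eqref{kappa}. Stokes' theorem yields
\[
 |V(a,a,a)|\le\frac{3\kappa}{6\sqrt\pi}\Big(\frac12\|\nabla a\|_2^2\Big)^{3/2}=\frac{\kappa}{\sqrt{32\pi}}\,\|\nabla a\|_2^3 .
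\]
For $n=3$ this is the inequality familiar from the theory of $H$-surfaces.
\item[2.] By a theorem of S.\,Banach \cite{B}, a symmetric multilinear form on a real Hilbert space has the same norm as its restriction to the diagonal. We apply this to $V$ on the span of $\bG$ and $a$, with the Dirichlet norm, and find
\[
 |V(\bG,a,a)|\le\frac{\kappa}{\sqrt{32\pi}}\,\|\nabla\bG\|_2\|\nabla a\|_2^2=\sqrt{\cT(\cN)/\Lambda_n}\;\|\nabla a\|_2^2 .\qedhere
\]
\end{itemize}
\end{proof}

\section{A linear system of second order}

In this section and in subsection 5.1, $\cN$ is a critical ONS with $\mu(\cN)\le\mu_0<1$. The constants $C,C_1,c_0,c_1,\alpha$ are positive and depend at most on $\mu_0$. In particular, they do not depend on $n$.

\subsection{Decay of the Dirichlet integral}

We introduce
\[
 Ly:=\Delta y+\tfrac12\big([y_u,\bG_v]+[\bG_u,y_v]\big),\qquad
 Q(y,z):=\iint\langle\nabla y,\nabla z\rangle-V(z,y,\bG).
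\]
Then \eqref{system} reads $L\bG=\bS$. The equation $Ly=f$ holds weakly in an open set $\Omega\subset\mathring B$ if $Q(y,z)=-\iint\langle f,z\rangle$ for all $z\in H_0^1(\Omega)$. The form $Q$ is bounded and symmetric on $H^1_0(\Omega)$, and
\begin{equation}\label{coercive}
 Q(y,y)\ge(1-\mu_0)\|\nabla y\|_2^2 .
\end{equation}
So for $f\in L^2(\Omega)$ there is a unique solution $y\in H^1_0(\Omega)$ of $Ly=f$. The next proof uses K.-O.\,Widman's hole-filling device \cite{Wi}.

\begin{lemma}
There is $\alpha\in(0,1)$ with the following property. Let $\Omega\subset\mathring B$ be open and convex, $w\in\R^2$, and $f\in L^2(\Omega)$. If $y\in H_0^1(\Omega)$ solves $Ly=f$ in $\Omega\cap D_R(w)$, then
\begin{equation}\label{decay}
 \|\nabla y\|_{L^2(D_r(w))}\le C\Big(\frac rR\Big)^\alpha\big(\osc(y;w,R)+R\|f\|_2\big)\quad\text{for }0<r\le\frac R4 .
\end{equation}
\end{lemma}

\begin{proof}
\begin{itemize}
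\item[1.] Let $r\le R/4$, $U:=D_{4r}\setminus D_r$, and $E(r):=\iint_{D_r}|\nabla y|^2$. If $D_{2r}\subset\Omega$, let $c$ be the mean value of $y$ over $U$. Otherwise let $c=0$; by convexity, $y$ then vanishes on a half disc of radius $2r$ contained in $D_{4r}$. In both cases $c$ is the mean value of $y$ over a subset of $U$ of area at least $\pi r^2$. For $b:=y-c$, \eqref{mean} and Poincar\'e's inequality give
\begin{equation}\label{poinc}
\begin{aligned}
 \|b\|_{L^2(U)}^2&\le Cr^2\big(E(4r)-E(r)\big),\\
 \|b\|_{L^2(D_{4r})}&\le Cr\osc(y;w,4r)\le CrE(4r)^{1/2}.
\end{aligned}
\end{equation}
\item[2.] Choose $\eta\in C_0^\infty(D_{2r},[0,1])$ with $\eta=1$ on $D_r$ and $|\nabla\eta|\le2/r$. Then $\eta b$ and $\eta^2b$ belong to $H_0^1(\Omega\cap D_R)$. Because $\langle b,[b,\cdot\,]\rangle=0$, we have $V(\eta b,\eta b,\bG)=V(\eta^2b,y,\bG)$, and therefore
\[
 Q(\eta b,\eta b)=Q(y,\eta^2b)+\iint|\nabla\eta|^2|b|^2 .
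\]
With \eqref{coercive} we infer
\[
 (1-\mu_0)E(r)\le4r^{-2}\|b\|^2_{L^2(U)}+\|f\|_2\|b\|_{L^2(D_{4r})} .
\]
\item[3.] Inserting \eqref{poinc}, we obtain $E(R/4)\le C(\osc(y;w,R)+R\|f\|_2)^2$ as well as
\[
 E(r)\le C_1\big(E(4r)-E(r)\big)+\tfrac12E(4r)+Cr^2\|f\|_2^2 .
\]
Define $\alpha\in(0,\frac14)$ by $16^{-\alpha}=(C_1+\frac12)/(C_1+1)$. Then $E(r)\le16^{-\alpha}E(4r)+Cr^2\|f\|_2^2$, and iteration proves \eqref{decay}.\qedhere
\end{itemize}
\end{proof}

\subsection{The mean oscillation of $\bG$}

Since $\bG$ is bounded, the number $\beta:=\sup\{\osc(\bG;w,r):w\in\R^2,\ r>0\}$ is finite.

\begin{proposition}
For all $w\in\R^2$, $r>0$, and $\lambda\ge4$ we have
\begin{equation}\label{osc}
 \osc(\bG;w,r)\le C\lambda^{-\alpha}\beta+C\lambda\iint_{D_{\lambda r}(w)}|\bS| .
\end{equation}
\end{proposition}

\begin{proof}
Put $R=\lambda r$ and $\Omega=\mathring B\cap D_R(w)$. We may assume $\Omega\neq\emptyset$.
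\begin{itemize}
\item[1.] Let $y\in H_0^1(\Omega)$ solve $Ly=f$ in $\Omega$. By \eqref{coercive} and Poincar\'e's inequality,
\[
 R^{-1}\|y\|_2+\|\nabla y\|_2\le CR\|f\|_2 .
\]
Now \eqref{decay} applies with any centre $w'$. It shows that the mean values of $y$ over $D_\varrho(w')$ and $D_{\varrho/2}(w')$ differ by at most $C(\varrho/R)^\alpha R\|f\|_2$ for $\varrho\le R/4$. The mean value over $D_{R/4}(w')$ is bounded by $CR\|f\|_2$. Summing over dyadic radii at Lebesgue points $w'$, we get $\|y\|_\infty\le CR\|f\|_2$.
\item[2.] Let $Z\in H^1_0(\Omega)$ solve $LZ=\bS$ in $\Omega$, and take $f=Z$ in step 1. The symmetry of $Q$ implies $\|Z\|_2^2=-Q(y,Z)=\iint\langle\bS,y\rangle$. Hence
\[
 \|Z\|_2\le CR\iint_{D_R}|\bS| .
\]
\item[3.] The map $H=\bG-Z\in H^1_0(\mathring B)$ solves $LH=0$ in $\mathring B\cap D_R$. Poincar\'e's inequality and \eqref{decay} yield
\[
 \osc(H;w,r)\le C\lambda^{-\alpha}\osc(H;w,R)\le C\lambda^{-\alpha}\big(\beta+R^{-1}\|Z\|_2\big).
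\]
Adding $\osc(Z;w,r)\le r^{-1}\|Z\|_2$ gives \eqref{osc}.\qedhere
\end{itemize}
\end{proof}

\subsection{Three bounds for $\beta$}

The bound by $n$ below is the reason for the square root in \eqref{main}. It rests on the duality between Jacobians and BMO, see \cite{CLMS}. It is also related to the known boundedness of the set of stable Coulomb gauges in weak norms, see \cite{DZ}.

\begin{proposition}
We have
\begin{equation}\label{beta}
 \beta\le C\min\big\{\sqrt{\cT(\cN)},\ \|\bS\|_1,\ n\big\}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound is Poincar\'e's inequality. For the second, fix $\lambda$ in \eqref{osc} so large that $C\lambda^{-\alpha}\le\frac12$, and take the supremum over $w$ and $r$.

For the third, let $g=\langle\bG,E_{\sigma\vartheta}\rangle$. As $n\ge3$, there is an index $\omega\notin\{\sigma,\vartheta\}$. Given $\xi,\eta\in C_0^\infty(\R^2)$, we insert $a=\pm s\xi E_{\sigma\omega}+s^{-1}\eta E_{\omega\vartheta}$ into $V(\bG,a,a)\le\|\nabla a\|_2^2$ and optimize in $s>0$. This gives
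\[
 \Big|\iint g\,(\xi_u\eta_v-\xi_v\eta_u)\Big|\le2\|\nabla\xi\|_2\|\nabla\eta\|_2 .
\]
Let $\xi\in C_0^\infty(D_r)$, and let $\eta$ agree on $D_r$ with $u$ or with $v$ up to a constant, with $\|\nabla\eta\|_2\le Cr$. We obtain $|\iint g\nabla\xi|\le Cr\|\nabla\xi\|_2$. Now we use the scale invariant inequality of Ne\v cas (see \cite[Chap.\,I, \S\,2]{GR}),
\[
 \min_c\|g-c\|_{L^2(D_r)}\le C\sup\Big\{\Big|\iint g\nabla\xi\Big|:\ \xi\in C_0^\infty(D_r),\ \|\nabla\xi\|_2\le1\Big\}.
\]
It shows $\osc(g;w,r)\le C$. Summing the squares over $\sigma<\vartheta$ gives $\beta\le Cn$.
\end{proof}

\section{Upper bounds for the torsion coefficients}

\subsection{An estimate by the maximal function}

The next result is a nonlinear relative of the pointwise interpolation inequalities in \cite{MS}.

\begin{proposition}
If $\cN$ is critical and $\mu(\cN)\le\mu_0<1$, then
\begin{equation}\label{point}
 |\nabla\bG|^2\le C(1+\beta)^{3/\alpha}\,M\bS\quad\text{in }\mathring B .
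\end{equation}
\end{proposition}

\begin{proof}
If $\bS\equiv0$, then $\bG\equiv0$ by \eqref{coercive}. Otherwise $M\bS$ has a positive lower bound on $B$, so that $\Gamma:=\sup_{\mathring B}|\nabla\bG|^2/M\bS$ is finite. We may assume $\Gamma\ge1$. Fix $w\in\mathring B$ such that $h:=|\nabla\bG(w)|$ satisfies
\begin{equation}\label{choice}
 h^2\ge\tfrac12\Gamma\,M\bS(w).
\end{equation}
All discs in this proof are centred at $w$.
\begin{itemize}
\item[1.] The Coifman--Rochberg inequality \cite{CR} states that
\[
 r^{-2}\iint_{D_r}(M\bS)^{2/3}\le C\,M\bS(w)^{2/3}\quad\text{for all }r>0 .
\]
(It holds at every $w$. The part of $\bS$ in $D_{2r}$ is handled by the weak $L^1$-bound for $M$, and the maximal function of the rest is at most $4M\bS(w)$ in $D_r$.) By the definition of $\Gamma$ and \eqref{choice}, we conclude
\[
 r^{-2}\iint_{D_r}|\nabla\bG|^{4/3}\le Ch^{4/3}\quad\text{for all }r>0 .
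\]
Let $m_r$ be the mean value of $\bG$ over $D_r$. The Sobolev--Poincar\'e inequality gives $r^{-2}\iint_{D_r}|\bG-m_r|^4\le C(rh)^4$. Summation over dyadic radii then gives $|m_r-\bG(w)|\le Crh$. So $b:=\bG-\bG(w)$ satisfies $\iint_{D_r}|b||\nabla\bG|\le Cr^3h^2$ by H\"older's inequality. Splitting $D_r$ into dyadic annuli and using $M\bS(w)\le2h^2$, we arrive at
\begin{equation}\label{errors}
 \iint_{D_r}\bigg(\frac{|\bS(\zeta)|}{|\zeta-w|}+\frac{|b(\zeta)||\nabla\bG(\zeta)|}{|\zeta-w|^2}\bigg)\le Crh^2\quad\text{for all }r>0 .
\end{equation}
\item[2.] Let $k(\zeta)$ be the derivative of Green's function $\frac1{2\pi}\log\big|\frac{\zeta-w}{1-\overline w\zeta}\big|$ with respect to the coordinate $u^i$ of $w$. It is harmonic for $\zeta\ne w$ and vanishes on $\partial B$. Since $|1-\overline w\zeta|\ge|\zeta-w|$ in $B$, we have
\[
 |k|\le C|\zeta-w|^{-1},\qquad|\nabla k|\le C|\zeta-w|^{-2}.
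\]
Choose $\eta\in C_0^\infty(D_r)$ with $\eta=1$ on $D_{r/2}$ and $|\nabla^j\eta|\le Cr^{-j}$ for $j\le2$. Put $c=m_{2r}$ if $D_r\subset\mathring B$, and $c=0$ otherwise. In the second case $\bG$ vanishes on a half disc of radius $r$ in $D_{2r}$. Thus \eqref{mean} gives $\|\bG-c\|_{L^2(D_{2r})}\le Cr\osc(\bG;w,2r)$ in both cases.

As $\eta(\bG-c)$ vanishes on $\partial B$, Green's representation formula and a partial integration show
\[
 \bG_{u^i}(w)=\iint_Bk\eta\,\Delta\bG-\iint_B(\bG-c)\,(2\nabla k\cdot\nabla\eta+k\Delta\eta).
\]
In the first integral we insert $\Delta\bG=\bS-\frac12[b,\bG_v]_u+\frac12[b,\bG_u]_v$ and integrate the last two terms by parts. No boundary terms occur, because $k=0$ on $\partial B$ and $b=O(|\zeta-w|)$. By \eqref{errors} we get
\[
 h\le Crh^2+\frac Cr\osc(\bG;w,2r)\quad\text{for all }r>0 .
\]
\item[3.] Take $r=c_0/h$ with $c_0$ so small that the first term on the right is at most $h/2$. Then $\osc(\bG;w,2r)\ge c_1$. Together with \eqref{osc} and \eqref{choice}, this implies
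\[
 c_1\le C\lambda^{-\alpha}\beta+C\lambda^3r^2M\bS(w)\le C\lambda^{-\alpha}\beta+C\lambda^3\Gamma^{-1}\quad\text{for all }\lambda\ge4 .
\]
If $\lambda$ is a sufficiently large multiple of $(1+\beta)^{1/\alpha}$, the first term is at most $c_1/2$. Hence $\Gamma\le C(1+\beta)^{3/\alpha}$.\qedhere
\end{itemize}
\end{proof}

\subsection{The main result}

\begin{theorem}
Let $X\in C^4(B,\R^{n+2})$, $n\ge3$, be a conformally parametrized immersion and $\cN$ a critical ONS. Suppose that
\begin{itemize}
\item[(I)] $\cN$ is stable, or
\item[(II)] $\cT(\cN)\le\Lambda$ for some $\Lambda<\Lambda_n$.
\end{itemize}
Then $|\bT|^2\le K\,M\bS$ in $\mathring B$, and
\begin{align}
 \|\bT\|_\infty&\le K\min\big\{\|\bS\|_\infty,\|\bS\|_\infty^{1/2}\big\},\label{sup}\\
 \|\bT\|_{W^{1,p}(\mathring B)}+\|\bT\|_{2p}^2&\le C(p)K\|\bS\|_p\qquad\text{for }1<p<\infty,\label{Lp}\\
 s^2\,\big|\{w\in B:|\bT(w)|>s\}\big|&\le K\|\bS\|_1\qquad\text{for }s>0.\label{weak}
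\end{align}
In case (I) one can take $K=C(1+\min\{n,\|\bS\|_1\})^C$ with an absolute constant $C$, and moreover $\cT(\cN)\le\pi\|\bS\|_\infty^2$. In case (II), $K$ depends only on $\Lambda/\Lambda_n$.
\end{theorem}

\begin{proof}
By \eqref{mustable} and \eqref{muenergy} we may take $\mu_0=\frac12$ in case (I) and $\mu_0=\sqrt{\Lambda/\Lambda_n}$ in case (II). Then \eqref{point} and \eqref{beta} give the pointwise estimate with $K$ as stated. Below we enlarge $K\ge1$ by absolute factors.

The pointwise estimate contains the square root bound in \eqref{sup}. With \eqref{system} it gives $|\Delta\bG|\le(1+K)M\bS$ in $\mathring B$. The linear bound in \eqref{sup} now follows from $\|\nabla\bG\|_\infty\le C\|\Delta\bG\|_{L^\infty(\mathring B)}$. The Hardy--Littlewood maximal theorem and the $W^{2,p}$-estimate for the Dirichlet problem yield \eqref{Lp} and \eqref{weak}.

Finally, in case (I), \eqref{coercive} and a partial integration give
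\[
 \tfrac12\|\nabla\bG\|_2^2\le\|\bS\|_\infty\iint_B|\bG|\le\|\bS\|_\infty\iint_B\frac{|w|}2|\nabla\bG|\le\sqrt{\frac\pi8}\,\|\bS\|_\infty\|\nabla\bG\|_2 ,
\]
that is, $\cT(\cN)\le\pi\|\bS\|_\infty^2$.
\end{proof}

By \cite{FM2}, every conformal immersion of class $C^{3,\nu}(B)$, $0<\nu<1$, has an ONS of class $C^{2,\nu}(B)$ which minimizes $\cT$. Minimizers are stable, so we have the

\begin{corollary}
Every conformally parametrized immersion $X\in C^4(B,\R^{n+2})$, $n\ge3$, has a critical ONS which satisfies \eqref{sup}--\eqref{weak} with $K=K(n)$.
\end{corollary}

\begin{remarks}\quad
\begin{itemize}
\item[1.] Since $\|\bS\|_1\le\pi\|\bS\|_\infty$, stable sections also satisfy $\|\bT\|_\infty\le c(\|\bS\|_\infty)$ with a function $c$ independent of $n$. This is the form of the estimate known for $n=2$, see \cite[subsection 6.4]{FM1}.
\item[2.] The immersion played no role in the proof. The theorem holds for any $so(n)$-valued connection form $\bT\in C^1(B)$ in Coulomb gauge. Thus \eqref{Lp} is Uhlenbeck's estimate on the disc without a smallness assumption on the curvature.
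\item[3.] We have not determined the best constants $K$. In particular, we do not know whether the linear bound in case (I) holds with an absolute constant.
\end{itemize}
\end{remarks}

\section{Optimality of the estimates}

We write $w=re^{i\varphi}$ and $t=\log r\le0$. Primes on functions of $t$ denote $\frac d{dt}$. All our surfaces lie in $\mathbb C^2\subset\R^{n+2}$ and have a smooth ONS $\cN^0$, with $N_3,\ldots,N_n$ constant, such that
\begin{equation}\label{base}
 \bT^0=A(t)E_{12}\,d\varphi,\qquad\text{and hence}\qquad|\bS|=e^{-2t}|A'(t)| .
\end{equation}

\subsection{Reduction to a pendulum equation}

The following ansatz is a planar version of the one which V.\,N.\,Gribov \cite{G} used to show that Coulomb gauges are not unique. For $n=3$ let $(e_1,e_2,e_3)=(E_{13},E_{32},E_{12})$, and for $n\ge4$ let
\[
 e_1=\tfrac12(E_{13}+E_{42}),\qquad e_2=\tfrac12(E_{32}+E_{41}),\qquad e_3=\tfrac12(E_{12}+E_{34}).
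\]
These matrices are mutually orthogonal, have length $1/\kappa$, and satisfy $[e_1,e_2]=e_3$ and its cyclic permutations. The matrix $J=E_{12}-e_3$ commutes with them and is orthogonal to them.

Let $k\in\mathbb N$ and $\psi(t)=r^kf(r)$, where $f(|w|)$ is smooth on $B$. With $\bP=e^{-k\varphi e_3}$, the rotation
\[
 \bR:=\bP e^{\psi e_1}\bP^{-1}=\exp\big(\psi\,(\cos k\varphi\;e_1-\sin k\varphi\;e_2)\big)
\]
is smooth on $B$. By \eqref{gauge}, the ONS $\cN=\bR\cN^0$ has the torsion $\bT=\bT_{(t)}dt+\bT_{(\varphi)}d\varphi$ with
\[
 \bT_{(t)}=\psi'\,\bP e_1\bP^{-1},\qquad
 \bT_{(\varphi)}=\bP\big((k+A)(\cos\psi\;e_3-\sin\psi\;e_2)-ke_3\big)\bP^{-1}+AJ .
\]
We compute $\partial_t\bT_{(t)}+\partial_\varphi\bT_{(\varphi)}=(\psi''-k(k+A)\sin\psi)\bP e_1\bP^{-1}$. So $\cN$ is critical if
\begin{equation}\label{pend}
 \psi''=k(k+A)\sin\psi\quad\text{for }t\le0,\qquad\psi'(0)=0 .
\end{equation}
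Furthermore,
\begin{equation}\label{dens}
 r^2|\bT|^2=\kappa^{-2}\Big(\psi'^2+4k(k+A)\sin^2\frac\psi2\Big)+A^2 .
\end{equation}
For $0<\varrho<1$ we shall need the quarter period of the pendulum,
\begin{equation}\label{ell}
 \ell(\varrho):=\int_\pi^{2\pi-2\arcsin\varrho}\frac{d\psi}{2\sqrt{\sin^2(\psi/2)-\varrho^2}}=\log\frac4\varrho+o(1)\quad\text{as }\varrho\to0 .
\end{equation}
This is the complete elliptic integral of the first kind with modulus $\sqrt{1-\varrho^2}$. It is bounded for $\varrho$ away from $0$.

\subsection{A holomorphic graph}

\begin{theorem}
Let $n\ge3$, $\lambda>0$, and $X(w)=(w,\frac\lambda2w^2)\in\mathbb C^2\subset\R^{n+2}$. Then $\|\bS\|_\infty=2\lambda^2$, and the following statements hold.
\begin{itemize}
\item[(I)] Every ONS of $X$ satisfies $\|\bT\|_\infty\ge\frac1{2\pi}\min\{\|\bS\|_\infty,\|\bS\|_\infty^{1/2}\}$.
\item[(II)] For every integer $k\ge2$, $X$ has a smooth critical ONS with $\|\bT\|_\infty\ge k$.
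\end{itemize}
\end{theorem}

\begin{proof}
The normals $N_1=(1+\lambda^2r^2)^{-1/2}(-\lambda\overline w,1)$ and $N_2=-iN_1$ give \eqref{base} with $A=\lambda^2r^2/(1+\lambda^2r^2)$. Hence $|\bS|=2\lambda^2(1+\lambda^2r^2)^{-2}$.
\begin{itemize}
\item[1.] Let $r=\min\{1,1/\lambda\}$, so that $\frac12\lambda^2r^2\le A\le\frac12$. Parallel transport around $|w|=r$ turns $N_1$ by the angle $2\pi A$. With respect to any ONS, the coordinates of a parallel unit field move with speed at most $|\bT|$. Therefore
\[
 2\pi r\|\bT\|_\infty\ge2\sin(\pi A)\ge4A\ge2\lambda^2r^2,
\]
which proves (I).
\item[2.] We solve \eqref{pend} by shooting. Put $q=k(k+A)$. From now on, constants may depend on $k$ and $\lambda$. For $\psi=r^kf$ the differential equation becomes
\[
 f_{rr}+\frac{2k+1}r\,f_r=\frac{q\sin(r^kf)-k^2r^kf}{r^{k+2}}=:\Phi(r^2,f)
\]
with a smooth function $\Phi$. The contraction principle gives a unique local solution with $f(0)=s$, $f_r(0)=0$. It extends to $[0,1]$, because $q\sin\psi$ is globally Lipschitz in $\psi$, and it depends continuously on $s$ in $C^1([0,1])$. As a radial solution of $\Delta f=\Phi(|x|^2,f)$ in $\R^{2k+2}$ it is smooth. So $f(|w|)$ is smooth on $B$.

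Let $I$ be the set of all $s>0$ for which $\psi'>0$ on $(-\infty,0]$. It is open, since $\psi'=r^k(kf+rf_r)$. For $s>0$, and until $\psi$ reaches $\pi$, we have $\psi'>0$ and $\psi''\ge k^2\sin\psi$. Two integrations show that there
\begin{equation}\label{rise}
 \psi'\ge2k\sin\frac\psi2,\qquad\tan\frac\psi4\ge\frac s4\,e^{kt}.
\end{equation}
For small $s>0$ the value $\pi$ is not reached, so these $s$ belong to $I$.
\item[3.] We claim that $I$ is bounded. Let $s\in I$, $s>4$. By \eqref{rise}, $\psi(t_0)=\pi$ for some $t_0\le-\frac1k\log\frac s4$. The function $H=q(1-\cos\psi)-\frac12\psi'^2$ satisfies
\[
 H(-\infty)=0,\qquad H'=q'(1-\cos\psi),\qquad\text{where }q'\ge ce^{2t},\ c>0 .
\]
Thus $H>0$, which implies $\psi<2\pi$ and $\psi'\le2\sqrt q\le3k$. In particular, $\frac\pi2\le\psi\le\pi$ on $[t_0-\frac1{2k},t_0]$. With $\varrho=\sin(\psi(0)/2)$ and a new $c>0$ we deduce
\[
 2q(0)\varrho^2\ge H(0)\ge ce^{2t_0}.
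\]
On $[t_0,0]$ we have $\psi''\le k^2\sin\psi$. Multiplying by $\psi'$ and integrating over $[t,0]$ gives $\psi'^2\ge4k^2(\sin^2\frac\psi2-\varrho^2)$. By \eqref{ell},
\[
 k|t_0|\le\ell(\varrho)\le\log\frac1\varrho+C\le|t_0|+C .
\]
Since $k\ge2$, this bounds $|t_0|$, and hence $s$.
\item[4.] For $s=\sup I$ we have $\psi'\ge0$, and $\psi'(t_1)=0$ for some $t_1\le0$. If $t_1<0$, then also $\psi''(t_1)=0$. So $\sin\psi(t_1)=0$, and $\psi$ would be constant by uniqueness, which is false. Thus $t_1=0$, and \eqref{pend} holds. By \eqref{rise}, $\psi$ takes the value $\pi$. At that point \eqref{dens} gives $|\bT|\ge2k/\kappa\ge k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Immersions with prescribed normal connection}

\begin{lemma}
Let $\chi\in C_0^\infty((-\infty,0))$ vanish near some $t_*<0$. Then there is a smooth conformal immersion $X\colon B\to\mathbb C^2$ which satisfies \eqref{base} with
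\begin{equation}\label{presc}
 A(t)=\operatorname{sgn}(t-t_*)\,\big(1-\cos\chi(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $p,\omega$ by $p'=\cos\chi$ and $\omega'=\sin\chi$, with $p=t$ and $\omega=0$ near $-\infty$. Put
\[
 Y=e^{i\varphi}(\cos\omega,\sin\omega),\qquad Z=e^{i\varphi}(-\sin\omega,\cos\omega),\qquad X=e^pY .
\]
The vectors $Y,iY,Z,iZ$ are orthonormal. We have $X_t=e^p(\cos\chi\,Y+\sin\chi\,Z)$ and $X_\varphi=e^p\,iY$, and $X=(w,0)$ near the origin. So $X$ is a smooth conformal immersion.

The normals $M_1=-\sin\chi\,Y+\cos\chi\,Z$ and $M_2=iZ$ satisfy $dM_1\cdot M_2=\cos\chi\,d\varphi$. For
\[
 N_1=\cos\varphi\,M_1-\sin\varphi\,M_2,\qquad N_2=\sin\varphi\,M_1+\cos\varphi\,M_2
\]
we therefore get $dN_1\cdot N_2=(\cos\chi-1)\,d\varphi$. These two fields are constant near the origin and near $t=t_*$.

Let $\Sigma$ be the reflection in the real hyperplane orthogonal to the value of $N_2$ at $t_*$. For $t>t_*$ we replace $(X,N_1,N_2)$ by $(\Sigma X,\Sigma N_1,-\Sigma N_2)$. This changes nothing near $t_*$, and it reverses the sign of $A$ for $t>t_*$.
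\end{proof}

\subsection{The threshold $\Lambda_n$}

Our last result shows that, for any prescribed positive bound on $\|\bS\|_\infty$, the torsions of all critical ONS with $\cT(\cN)\le\Lambda$ are uniformly bounded only if $\Lambda<\Lambda_n$.

\begin{theorem}
For every $n\ge3$ and $\varepsilon>0$ there are a smooth conformal immersion $X\colon B\to\R^{n+2}$ and a smooth critical ONS $\cN$ with
\[
 \|\bS\|_\infty<\varepsilon,\qquad\cT(\cN)<\Lambda_n,\qquad\|\bT\|_\infty>\frac1\varepsilon .
\]
\end{theorem}

\begin{proof}
\begin{itemize}
\item[1.] We first find $b_-\in C_0^\infty((0,\pi))$ and $b_+\in C_0^\infty((\pi,2\pi))$ such that $a:=b_+^2-b_-^2$ satisfies
\begin{equation}\label{conds}
\begin{gathered}
 m:=-\int_0^{2\pi}a\sin\psi\,d\psi>0,\qquad
 d:=\int_0^{2\pi}a\Big(2\sin\frac\psi2+\sin\psi\Big)d\psi<0,\\
 \frac{64}m\,\sup_\psi\Big|\frac{da}{d\psi}\Big|\sin\frac\psi2\,\cot^2\frac\psi4<\varepsilon .
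\end{gathered}
\end{equation}
Fix any $b_-\not\equiv0$. Write $\phi=2\pi-\psi$ and set $b_+=\phi^{-1}\xi(-\log\phi)$, where $\xi\in C_0^\infty((j,2j),[0,1])$ equals $1$ on $[j+1,2j-1]$ and has slope at most $2$ in modulus. Let $j\to\infty$. Then $m\to\infty$. The contribution of $b_+$ to $d$ tends to $0$, because $2\sin\frac\psi2+\sin\psi=O(\phi^3)$, while that of $b_-$ is fixed and negative. The supremum stays bounded, because $\frac{da}{d\psi}=O(\phi^{-3})$ uniformly in $j$ and $\sin\frac\psi2\cot^2\frac\psi4=O(\phi^3)$. So \eqref{conds} holds for some large $j$, which we now fix.
\item[2.] For small $\delta>0$, let $\Psi(\tau)$ solve $\Psi''=(1+\delta a(\Psi))\sin\Psi$ and agree with $4\arctan e^\tau$ near $-\infty$. Then
\[
 \Psi'^2=4\sin^2\frac\Psi2+2\delta\int_0^\Psi a(\psi)\sin\psi\,d\psi ,
\]
and $\Psi\to4\arctan e^\tau$ in $C^1_{\rm loc}$ as $\delta\to0$. Fix $\psi_1\in(\pi,2\pi)$ to the right of the support of $a$. For small $\delta$, the function $\Psi$ increases beyond $\psi_1$, and from then on
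\[
 \Psi'^2=4\Big(\sin^2\frac\Psi2-\varrho^2\Big),\qquad\varrho^2:=\frac{\delta m}2 .
\]
Hence $\Psi'$ has a first zero $\tau_\delta$. The value $\pi$ is attained at time $o(1)$, and the time needed from $\pi$ to $\psi_1$ differs by $o(1)$ from the corresponding part of the integral \eqref{ell}. Consequently,
\begin{equation}\label{time}
 \tau_\delta=\ell(\varrho)+o(1),\qquad\delta e^{2\tau_\delta}\to\frac{32}m .
\end{equation}
\item[3.] For $t\le0$ put $\psi(t)=\Psi(t+\tau_\delta)$ and $A(t)=\delta a(\psi(t))$. This $A$ has the form \eqref{presc}, with $\psi(t_*)=\pi$ and
\[
 \chi=2\arcsin\big(\sqrt{\delta/2}\;(b_++b_-)(\psi)\big).
\]
Let $X$ be the immersion from the lemma. The function $\psi$ solves \eqref{pend} with $k=1$ and equals $4\arctan(e^{\tau_\delta}r)$ near the origin. So it defines a smooth critical ONS $\cN$, and \eqref{dens} gives
\[
 \|\bT\|_\infty\ge4e^{\tau_\delta}/\kappa\to\infty\quad\text{as }\delta\to0 .
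\]
By \eqref{base}, $|\bS|=\delta e^{2\tau_\delta}e^{-2\tau}|\frac{da}{d\psi}(\Psi)|\Psi'$ with $\tau=t+\tau_\delta$. On the support of $a(\Psi)$ we have $e^{-\tau}-\cot\frac\Psi4\to0$ and $\Psi'-2\sin\frac\Psi2\to0$ uniformly. By \eqref{time}, $\|\bS\|_\infty$ tends to the left hand side of the last inequality in \eqref{conds}. Thus $\|\bS\|_\infty<\varepsilon$ for small $\delta$.
\item[4.] It remains to compute the total torsion. With $z=\psi'-2\sin\frac\psi2$, formula \eqref{dens} gives
\[
 \frac{\kappa^2}{4\pi}\,\cT(\cN)=\int_{-\infty}^0\Big(4\psi'\sin\frac\psi2+z^2+4A\sin^2\frac\psi2+\kappa^2A^2\Big)dt .
\]
The first term contributes $8(1+\sqrt{1-\varrho^2})=16-4\varrho^2+O(\delta^2)$. The third contributes $2\delta\int a\sin\frac\psi2\,d\psi+o(\delta)$, and the fourth $O(\delta^2)$.

Where $\psi\le\psi_1$, the function $z$ is $O(\delta)$ and is supported in an interval of bounded length. This part contributes $O(\delta^2)$. Where $\psi\ge\psi_1$, we substitute $\sin\frac\psi2=\varrho\cosh x$, $0\le x\le x_\delta$. Then $z=-2\varrho e^{-x}$, $x'=\cos\frac\psi2\le\cos\frac{\psi_1}2<0$, and $x_\delta\to\infty$. By dominated convergence, this part equals
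\[
 4\varrho^2\int_0^{x_\delta}\frac{e^{-2x}\,dx}{\sqrt{1-\varrho^2\cosh^2x}}=2\varrho^2+o(\delta).
\]
Since $2\varrho^2=\delta m$, the contributions add up to
\[
 \cT(\cN)=\frac{4\pi}{\kappa^2}\big(16+\delta d+o(\delta)\big).
\]
As $d<0$, this is less than $64\pi/\kappa^2=\Lambda_n$ for small $\delta$.\qedhere
\end{itemize}
\end{proof}

\end{document}
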